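\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\N}{N}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
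\newcommand{\LA}{\mathfrak{a}}
\newcommand{\LP}{\mathfrak{p}}

\title[Lefschetz numbers and quaternionic spheres]{Lefschetz numbers of
symplectic involutions and volumes of quaternionic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kionke computed the Lefschetz number of the standard symplectic involution on
the principal congruence subgroups of $\mathrm{SL}_n(D)$, where $D$ is a
quaternion algebra over a number field. We give a short proof of his formula
in full generality. The Gram--Schmidt process replaces the study of integral
models and their non-abelian cohomology, and each factor of the formula is
obtained from the volume of a unit sphere in $D^j$.
\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of an arithmetic group are rarely known, but their
alternating sum is a volume, by Harder's Gau\ss-Bonnet Theorem
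\cite{Harder1971}. When this sum is zero, cohomology can still be detected by
the Lefschetz number of an automorphism of finite order. Rohlfs
\cite{Rohlfs1978,Rohlfs1990} turned this idea of Harder \cite{Harder1975}
into a general method. Rohlfs \cite{Rohlfs1981} and Lai \cite{Lai1991} applied
it to the involutions of the special linear group which come from quadratic
and hermitian forms. Kionke \cite{KionkeThesis,Kionke2014} treated involutions
of symplectic type on inner forms of the special linear group. He found a
closed formula, from which he deduced lower bounds for the growth of the total
Betti number. The purpose of this article is to give a simpler proof of that
formula.

\subsection{The main result}
Let $F$ be a number field with ring of integers $\calO$. Let $D$ be a
quaternion algebra over $F$, possibly split, and let $\Lambda\subset D$ be a
maximal order. We write $\Ram_\infty$ and $\Ram_f$ for the sets of real and of
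finite places where $D$ ramifies, and we put
\[
  r=|\Ram_\infty|,\qquad \Delta=(-1)^r\prod_{\LP\in\Ram_f}\N(\LP).
\]
For a matrix $x$ over $D$ let $x^*=\bar x^{T}$ be its conjugate transpose.
Fix $n\ge1$ and let $G$ be the algebraic $F$-group of elements of reduced norm
one in $M_n(D)$. The involution $\theta(g)=(g^*)^{-1}$ of $G$ preserves, for
every non-zero ideal $\LA\subseteq\calO$, the group
\[
  \Gamma=\Gamma(\LA)=\{\,g\in M_n(\Lambda)\mid \nrd(g)=1,\ g\equiv1\bmod\LA\,\}.
\]
Let $W$ be a finite dimensional rational representation of $G$ over the
algebraic closure $\bar F$, extended to a representation of
$G(\bar F)\rtimes\langle\theta\rangle$, where $\langle\theta\rangle$ is
regarded as a group of order two. The Lefschetz number is
\[
  \calL(\theta,\Gamma,W)=\sum_{i\ge0}(-1)^i\Tr\bigl(\theta\,|\,H^i(\Gamma,W)\bigr).
\]

\begin{maintheorem}[Kionke \cite{Kionke2014}]
Suppose that $\Gamma=\Gamma(\LA)$ is torsion-free, and that $n\ge2$ in case
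$D$ is totally definite. If $F$ has a complex place, then
$\calL(\theta,\Gamma,W)=0$. Otherwise
\[
  \calL(\theta,\Gamma,W)=2^{-r}\N(\LA)^{n(2n+1)}\Delta^{n(n+1)/2}
  \Tr(\theta|W)\prod_{j=1}^nM(j,\LA,D),
\]
where
\[
  M(j,\LA,D)=\zeta_F(1-2j)\prod_{\LP\mid\LA}\bigl(1-\N(\LP)^{-2j}\bigr)
  \prod_{\substack{\LP\in\Ram_f\\ \LP\nmid\LA}}\bigl(1+(-\N(\LP))^{-j}\bigr),
\]
and this number vanishes exactly when $\Tr(\theta|W)$ does.
\end{maintheorem}

\subsection{Comparison with earlier work}
We keep Kionke's outline: Rohlfs' formula expresses $\calL$ through Euler
characteristics of unitary groups, the pfaffian controls the traces on $W$,
and Harder's theorem turns the Euler characteristics into volumes. The two
long parts of his proof are replaced.

The first is the determination of the fixed point components. In
\cite{Kionke2014} it requires smooth group schemes attached to orders, a
theorem of Fainsilber and Morales, and exact sequences in non-abelian
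cohomology. Here the local input is one Gram--Schmidt lemma, valid at all
finite places and all levels, dyadic places included.

The second is the volume computation. In \cite{Kionke2014} it requires Gram
determinants of integral Lie algebras, the orders of finite symplectic and
unitary groups, and Ono's formula for the volume of a compact group. Here the
same Gram--Schmidt lemma reduces it to the spheres $x^*x=1$ in $D^j$, whose
volumes are found directly. The $j$-th sphere accounts for the factor
$M(j,\LA,D)$.

Apart from standard facts on local fields and orders, we quote the three
general theorems of Section~\ref{sec:tools}, strong approximation, the
Hasse--Schilling norm theorem and the functional equation of $\zeta_F$. All of
these are quoted in \cite{Kionke2014} as well. No result proved there is used.
Neither do we use the formulae of Prasad \cite{Prasad1989} or Shimura
\cite{Shimura1999}, which give another route to the volumes (compare
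\cite{EmeryKim}).

The individual devices are classical. Induction over spheres goes back to
Siegel \cite{Siegel1935} and Weil \cite{Weil1982}, and the description of a
genus by double cosets can be found in Borel \cite{Borel1963}. The
classification of quaternion hermitian forms is due to Jacobson
\cite{Jacobson1940}; for lattices see Shimura \cite{Shimura1963}. Our
contribution is to combine them into a short proof.

\subsection{Structure of this article}
Section~\ref{sec:forms} contains the linear algebra of hermitian matrices. In
Section~\ref{sec:tools} we state the theorems of Rohlfs, Harder and Weil. The
main theorem is proved in Section~\ref{sec:proof}.

\subsection*{Notation}
We put $d=[F:\bbQ]$ and write $d_F$ for the discriminant of $F$, and $\bbA$,
$\bbA_f$ for its adeles and finite adeles. A subscript $v$ denotes completion
at the place $v$; finite places are identified with prime ideals $\LP$.
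Hamilton's quaternions are denoted by $\bbH$. A \emph{gauge form} is a nowhere
vanishing algebraic differential form of top degree. It defines a measure on
the $F_v$-points of its variety, where $\calO_v$ and $[0,1]\subset\bbR$ are
given volume one. Vectors are columns, and $e_1,e_2,\dots$ is the standard
basis.

\section{Hermitian matrices over quaternion algebras}\label{sec:forms}

\subsection{Unitary groups and the pfaffian}\label{sec:pf}
Let $k\supseteq F$ be a field. A \emph{form} over $k$ is a matrix
$h\in\GL_n(D\otimes k)$ with $h^*=h$. Its diagonal entries lie in $k$. The
group $\GL_n(D\otimes k)$ acts on forms from the right by $h[g]=g^*hg$. The
stabiliser of $h$ is an algebraic group $U(h)$, and we write $U_j$ for the
stabiliser of the identity matrix of size $j$.

If $k$ splits $D$, then $M_n(D\otimes k)=M_{2n}(k)$ and $g^*=J^{-1}g^TJ$,
where $J$ is block diagonal with blocks
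$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The map
$h\mapsto Jh$ identifies forms with invertible alternating matrices, and
$Jh[g]=g^T(Jh)g$. So all forms over such a field are equivalent, and
$U(h)\cong\Sp_{2n}$. For any $k$ it follows that $U(h)$ is connected,
semisimple and simply connected, that it lies in $G$, and that its dimension
is $n(2n+1)=\sum_{j=1}^n(4j-1)$.

Given a form $h$ over $k$, write $h=c^*c$ over an extension field and define
the \emph{pfaffian} by $\pf(h)=\nrd(c)$. Since $c$ is unique up to a left
factor in $U_n\subseteq G$, this does not depend on $c$. In particular it is
Galois invariant and lies in $k$. From the definition,
\[
  \pf(h)^2=\nrd(h),\qquad \pf(h[g])=\pf(h)\nrd(g),\qquad
  \pf\diag(a_1,\dots,a_n)=a_1\cdots a_n.
\]

\subsection{The Gram--Schmidt process at a finite place}
Let $v=\LP$ be a finite place. We put
\begin{align*}
  T_v&=\{\,t\in\calO_v^\times\mid t\equiv1\bmod\LA\,\},\\
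  L_{j,v}&=\{\,g\in\GL_j(\Lambda_v)\mid g\equiv1\bmod\LA\,\},\\
  \Sigma_{j,v}&=\{\,x\in e_1+\LA\Lambda_v^j\mid x^*x=1\,\}.
\end{align*}
The congruence conditions are empty if $\LP\nmid\LA$. The group $L_{j,v}$ is
stable under $*$. We have $\nrd(L_{j,v})\subseteq T_v$, because reduced
characteristic polynomials of elements of $M_j(\Lambda_v)$ are integral.

Let $E/F_v$ be the unramified quadratic extension. The order $\Lambda_v$ is
isomorphic either to $M_2(\calO_v)$ or to $\calO_E\oplus\calO_E\Pi$, where
$\Pi^2$ is a prime element of $\calO_v$ and $\Pi x=\bar x\Pi$
\cite[\S\S14, 17]{Reiner2003}. In both cases $\nrd(D_v^\times)=F_v^\times$,
and $\Lambda_v$ contains a copy of $\calO_E$. The trace $\calO_E\to\calO_v$
is surjective, and the norm is surjective on every step of the unit filtration
\cite[V, \S2]{SerreLocal}. Hence
\begin{equation}\label{eq:onto}
  \trd(\Lambda_v)=\calO_v,\qquad \nrd(L_{1,v})=T_v .
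\end{equation}

\begin{lemma}\label{lem:GS}
\leavevmode
\begin{enumerate}
\item[(a)] Every form $h\in L_{j,v}$ equals $g^*g$ for some $g\in L_{j,v}$.
\item[(b)] The orbit of $e_1$ under $U_j(F_v)\cap L_{j,v}$ is $\Sigma_{j,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We transform $h$ into the identity by base changes in $L_{j,v}$.

First we make $h_{11}$ a unit. If $\LP\mid\LA$, it is one already. If
$\LP\nmid\LA$, we may permute the basis, so we may assume that all diagonal
entries are divisible by $\LP$. The first row of the invertible matrix $h$
generates $\Lambda_v$ as a right ideal. By \eqref{eq:onto} some
$\trd(h_{1i}y)$ with $y\in\Lambda_v$ is therefore a unit, and necessarily
$i\ne1$. Replacing $e_1$ by $e_1+e_iy$ changes $h_{11}$ into the unit
$h_{11}+\trd(h_{1i}y)+h_{ii}\nrd(y)$.

Now $h_{11}\in T_v$. By \eqref{eq:onto} we can rescale $e_1$ by an element of
$L_{1,v}$ to obtain $h_{11}=1$. Finally we replace $e_i$ by $e_i-e_1h_{1i}$
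for all $i>1$. This turns $h$ into $\diag(1,h')$ with $h'\in L_{j-1,v}$, and
we conclude by induction. Note that $e_1$ is never moved if $h_{11}=1$ from
the start.

(b) The orbit is clearly contained in $\Sigma_{j,v}$. Let $x\in\Sigma_{j,v}$.
Since $\sum_i\nrd(x_i)=1$, some $x_i$ is a unit; if $\LP\mid\LA$ we take
$i=1$. The matrix $g$ with first column $x$ and further columns $e_l$,
$l\ne i$, lies in $L_{j,v}$, and $(g^*g)_{11}=1$. The proof of (a) gives
$g'\in L_{j,v}$ with $g'e_1=e_1$ and $(g^*g)[g']=1$. Then $gg'$ is unitary and
maps $e_1$ to $x$.
\end{proof}

\subsection{Global forms of pfaffian one}
Assume here that $F$ is totally real. At $v\in\Ram_\infty$ a form $h$ is
equivalent to a diagonal matrix with entries $\pm1$. The number $q_v(h)$ of
negative entries is an invariant, by Sylvester's law of inertia. The reduced
norm is positive on $\GL_n(\bbH)$, so $\pf(h)$ has sign $(-1)^{q_v(h)}$ at
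$v$. Let $Y$ be the set of forms over $F$ with pfaffian one.

\begin{lemma}\label{lem:global}
The map $h\mapsto(q_v(h))_{v\in\Ram_\infty}$ is a bijection from $Y/G(F)$ onto
the set of $r$-tuples of even integers between $0$ and $n$. Every orbit
contains a diagonal matrix.
\end{lemma}

\begin{proof}
For $h\in Y$ the numbers $q_v(h)$ are even, by the remark on signs.
Conversely, any tuple of even numbers is realised by some
$a=\diag(a_1,\dots,a_n)\in Y$: choose $a_1,\dots,a_{n-1}\in F^\times$ with
suitable signs and put $a_n=(a_1\cdots a_{n-1})^{-1}$.

Suppose that $h\in Y$ has the same tuple as $a$. At every real place $v$,
split or not, there is $g_v\in\GL_n(D_v)$ with $h[g_v]=a$. Choose
$g\in\GL_n(D)$ close to all the $g_v$. Then $h[g]$ is close to $a$ at all real
places. Hence Gram--Schmidt orthogonalisation of $h[g]$ meets no zero pivot,
and it yields a matrix $\diag(b_1,\dots,b_n)$ over $F$ with all $a_i/b_i$
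totally positive. By the Hasse--Schilling theorem, totally positive elements
of $F$ are reduced norms from $D$ \cite[(33.15)]{Reiner2003}. After rescaling
the basis vectors we get $a=h[g']$ with $g'\in\GL_n(D)$, and
$\nrd(g')=\pf(a)/\pf(h)=1$.
\end{proof}

\section{Rohlfs' formula and Harder's Gau\ss-Bonnet Theorem}\label{sec:tools}

\subsection{The fixed point formula}
The following holds for any involution of a semisimple $F$-group and any
torsion-free arithmetic subgroup stable under it.

\begin{theorem}[{Rohlfs \cite{Rohlfs1978}, Rohlfs--Schwermer
\cite[p.~152]{RohlfsSchwermer1998}}]\label{thm:Rohlfs}
The elements of order two in the coset
$\theta\Gamma\subset\Gamma\rtimes\langle\theta\rangle$ fall into finitely many
$\Gamma$-conjugacy classes. If $\iota$ runs through representatives and
$\Gamma^\iota$ is the centraliser of $\iota$ in $\Gamma$, then
\[
  \calL(\theta,\Gamma,W)=\sum_\iota\chi(\Gamma^\iota)\Tr(\iota|W).
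\]
\end{theorem}

This is the Lefschetz fixed point formula on the locally symmetric space
$\Gamma\backslash X$, where the fixed point components of $\theta$ are the
aspherical manifolds $\Gamma^\iota\backslash X^\iota$. The index set is often
written $H^1(\theta,\Gamma)$.

\subsection{Euler characteristics as volumes}
Let $H=U(h)$ for a form $h$ over $F$, let $H_\infty=\prod_{v\mid\infty}H(F_v)$,
and fix an invariant gauge form $\omega$ on $H$ over $F$. For a real place $v$
let $H_v^c$ be a compact real form of $H(F_v)$, with the measure obtained by
restricting $|\omega|$ from the complexification. Let $X_v^c$ be the compact
dual of the symmetric space of $H(F_v)$, and put
$\varepsilon_v(H)=(-1)^{(\dim X_v^c)/2}\chi(X_v^c)$.

\begin{theorem}[{Harder \cite{Harder1971}; see also
\cite[\S3]{Serre1971}}]\label{thm:Harder}
Let $\Gamma'\subset H(F)$ be a torsion-free arithmetic subgroup. If $F$ has a
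complex place, then $\chi(\Gamma')=0$. Otherwise
\[
  \chi(\Gamma')=\vol(\Gamma'\backslash H_\infty)
  \prod_{v\mid\infty}\frac{\varepsilon_v(H)}{\vol(H_v^c)}.
\]
\end{theorem}

Write $\Sp(n)$ for the compact group of unitary matrices in $M_n(\bbH)$. If
$D$ splits at $v$, then $X_v^c$ is the Lagrangian Grassmannian
$\Sp(n)/\mathrm U(n)$, of dimension $n(n+1)$. Otherwise it is the quaternionic
Grassmannian $\Sp(n)/(\Sp(q)\times\Sp(n-q))$, of dimension $4q(n-q)$, where
$q=q_v(h)$. These have $2^n$ and $\binom nq$ Schubert cells respectively, all
of even dimension. Thus
\begin{equation}\label{eq:eps}
  \varepsilon_v(H)=
  \begin{cases}
    (-1)^{n(n+1)/2}\,2^n & \text{if } v\notin\Ram_\infty,\\[2pt]
    \binom{n}{q_v(h)} & \text{if } v\in\Ram_\infty.
  \end{cases}
\end{equation}

\begin{theorem}[Weil \cite{Weil1982}; see also \cite{Kottwitz1988}]
\label{thm:Weil}
The Tamagawa number of $H$ is one. For totally real $F$ this says that
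$H(F)\backslash H(\bbA)$ has volume $|d_F|^{(\dim H)/2}$ for the measure
$\prod_v|\omega|_v$.
\end{theorem}

Let $F$ be totally real and let $C\subset H(\bbA_f)$ be a compact open
subgroup such that all the groups $\Gamma_x=H(F)\cap xCx^{-1}$, for
$x\in H(\bbA_f)$, are torsion-free. The double coset of $x$ in
$H(F)\backslash H(\bbA_f)/C$ contributes
$\vol(\Gamma_x\backslash H_\infty)\vol(C)$ to the volume of
$H(F)\backslash H(\bbA)$. The last two theorems therefore give
\begin{equation}\label{eq:mass}
  \sum_{x\in H(F)\backslash H(\bbA_f)/C}\chi(\Gamma_x)
  =\frac{|d_F|^{(\dim H)/2}}{\vol(C)}
  \prod_{v\mid\infty}\frac{\varepsilon_v(H)}{\vol(H_v^c)}.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

From now on the hypotheses of the main theorem are in force. We put
$K=\prod_{v\nmid\infty}(G(F_v)\cap L_{n,v})$, so that $\Gamma=G(F)\cap K$.

\subsection{Reduction to hermitian forms}
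Let $Z$ be the set of forms lying in $\Gamma$.

\begin{lemma}\label{lem:Z}
Every $h\in Z$ has pfaffian one and equals $g^*g$ for some $g\in K$.
\end{lemma}

\begin{proof}
We have $\pf(h)=\pm1$, since $\nrd(h)=1$. At every finite place
Lemma~\ref{lem:GS}(a) gives $h=g_v^*g_v$ with $g_v\in L_{n,v}$, so
$\pf(h)=\nrd(g_v)\in T_v$. Hence $\pf(h)\equiv1\bmod\LA$. But
$-1\not\equiv1\bmod\LA$, for otherwise the torsion-free group $\Gamma$ would
contain $-1$. So $\pf(h)=1$, and $g=(g_v)_v$ lies in $K$.
\end{proof}

For $h\in\Gamma$ the element $\theta h$ has order two if and only if $h\in Z$,
and for $g\in G(\bar F)$ we have
\[
  g^{-1}(\theta h)g=\theta\cdot h[g].
\]
So the conjugacy classes in Theorem~\ref{thm:Rohlfs} correspond to $Z/\Gamma$,
and the centraliser of $\theta h$ is $\Gamma_h=\Gamma\cap U(h)(F)$. As
$\pf(h)=1$, we can write $h=c^*c$ with $c\in G(\bar F)$. Then
$\theta h=c^{-1}\theta c$ has the same trace on $W$ as $\theta$. Consequently
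\begin{equation}\label{eq:L}
  \calL(\theta,\Gamma,W)=\Tr(\theta|W)\sum_{h\in Z/\Gamma}\chi(\Gamma_h).
\end{equation}
If $F$ has a complex place, every term vanishes by Theorem~\ref{thm:Harder}.
We assume henceforth that $F$ is totally real.

\subsection{The volumes of the spheres}
Let $dx$ be the translation invariant gauge form on $D$ with
\[
  dx(b_1,\dots,b_4)^2=\det\bigl(\trd(b_i\bar b_l)\bigr)_{i,l}.
\]
It is defined over $F$, because for the standard basis of
$D=(\alpha,\beta)_F$ this determinant is $(4\alpha\beta)^2$. It is unique up
to sign, so isomorphisms of quaternion algebras over any field preserve it up
to sign. On $\bbH$ it gives four times Lebesgue measure. On $M_2(\calO_v)$ the
determinant is a unit. On $\calO_E\oplus\calO_E\Pi$ the reduced norm is
$\N_{E/F_v}(x)-\Pi^2\N_{E/F_v}(y)$, so the determinant has valuation two. Thus
\[
  \vol(\Lambda_v)=1\ \text{ if }\LP\notin\Ram_f,\qquad
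  \vol(\Lambda_v)=\N(\LP)^{-1}\ \text{ if }\LP\in\Ram_f.
\]

Consider the quadratic form $Q(x)=x^*x=\sum_i\nrd(x_i)$ on $D^j$. The sphere
$S_j=\{Q=1\}$ carries the gauge form $\eta_j=dx_1\cdots dx_j/dQ$. By
definition, the volume of a set with respect to $dx_1\cdots dx_j$ is the
integral over $t$ of the volumes of its slices $Q=t$ with respect to
$dx_1\cdots dx_j/dQ$. In $\bbH^j$ the ball $Q\le t$ has volume
$4^j\pi^{2j}t^{2j}/(2j)!$. Differentiating at $t=1$, we see that the unit
sphere in $\bbH^j$ has volume
\begin{equation}\label{eq:realsphere}
  \frac{(2\pi)^{2j}}{(2j-1)!}.
\end{equation}

\begin{proposition}\label{prop:sphere}
Let $v=\LP$ be a finite place. Put $m_v=\N(\LP)^{-2}$ if $D$ splits at $v$,
and $m_v=-\N(\LP)^{-1}$ otherwise. Then
\[
  \vol(\Sigma_{j,v})=\vol(\Lambda_v)^j\cdot
  \begin{cases}
    |\calO_v/\LA\calO_v|^{1-4j} & \text{if }\LP\mid\LA,\\
    1-m_v^{\,j} & \text{if }\LP\nmid\LA.
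  \end{cases}
\]
\end{proposition}

\begin{proof}
Let $B=\{x\in e_1+\LA\Lambda_v^j\mid Q(x)\in T_v\}$. Right multiplication by
$y\in L_{1,v}$ preserves $B$ and its measure, and it multiplies $Q$ by the
unit $\nrd(y)$. By \eqref{eq:onto}, all fibres of $Q\colon B\to T_v$ have the
same volume. Therefore
\[
  \vol(\Sigma_{j,v})=\vol(B)/\vol(T_v).
\]
If $\LP\mid\LA$, then $B=e_1+\LA\Lambda_v^j$ and $T_v=1+\LA\calO_v$, and the
claim follows.

Let $\LP\nmid\LA$ and put $N=\N(\LP)$. For uniformly distributed
$x\in\Lambda_v$, the distribution of $\nrd(x)$ in the residue field is
invariant under multiplication by non-zero elements, again by
\eqref{eq:onto}. So it equals $m\delta+(1-m)u$ for some $m\in\bbR$, where
$\delta$ is the point mass at $0$ and $u$ is the uniform distribution on the
residue field. The proportion of units in $\Lambda_v$ is then
$(1-m)(1-N^{-1})$. This proportion is $(1-N^{-1})(1-N^{-2})$ for
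$M_2(\calO_v)$ and $1-N^{-2}$ for $\calO_E\oplus\calO_E\Pi$. Hence $m=m_v$.

The distribution of $Q$ modulo $\LP$ is the $j$-th additive convolution power
of $m\delta+(1-m)u$. Since $u*u=u$, this power is $m^j\delta+(1-m^j)u$. Thus
$\vol(B)=\vol(\Lambda_v)^j(1-m^j)(1-N^{-1})$, while $\vol(T_v)=1-N^{-1}$.
\end{proof}

We collect the contributions of the $j$-th sphere in the positive number
\[
  \mu_j=|d_F|^{(4j-1)/2}\Bigl(\frac{(2j-1)!}{(2\pi)^{2j}}\Bigr)^{d}
  \prod_{v\nmid\infty}\vol(\Sigma_{j,v})^{-1}.
\]

\begin{corollary}\label{cor:mu}
We have $\mu_j=(-1)^{jd}\,2^{-d}\,|\Delta|^j\N(\LA)^{4j-1}M(j,\LA,D)$.
\end{corollary}

\begin{proof}
At a ramified place $(1-m_v^j)(1+m_v^j)=1-\N(\LP)^{-2j}$. So by
Proposition~\ref{prop:sphere} the product over the finite places converges to
\[
  |\Delta|^j\N(\LA)^{4j-1}\zeta_F(2j)\prod_{\LP\mid\LA}\bigl(1-\N(\LP)^{-2j}\bigr)
  \prod_{\substack{\LP\in\Ram_f\\ \LP\nmid\LA}}(1+m_\LP^{\,j}).
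\]
Now apply the functional equation in the form
\[
  \zeta_F(1-2j)=(-1)^{jd}\,2^d\,|d_F|^{(4j-1)/2}
  \Bigl(\frac{(2j-1)!}{(2\pi)^{2j}}\Bigr)^{d}\zeta_F(2j).\qedhere
\]
\end{proof}

\subsection{The fixed point groups}
The group $U_j$ acts on $S_j$, and the stabiliser of $e_1$ is $U_{j-1}$. Over
$\bar F$ this is the transitive action of $\Sp_{2j}$ on hyperbolic pairs. As
$U_j$ has no non-trivial characters, it preserves $\eta_j$, and its left
invariant gauge forms are bi-invariant. Starting with $\omega_0=1$ on the
trivial group, we define invariant gauge forms $\omega_j$ on $U_j$ by
requiring that $\omega_j/\omega_{j-1}=\eta_j$ on the tangent space
$\Lie(U_j)/\Lie(U_{j-1})$ of $S_j$ at $e_1$. For a compact open subgroup $P$
of the points of $U_j$ over a local field, Fubini's theorem gives
$\vol(P)=\vol(Pe_1)\vol(P\cap U_{j-1})$; see \cite[\S2.4]{Weil1982}. We apply
this inductively. At a finite place we use Lemma~\ref{lem:GS}(b). For the
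algebra $\bbH$ over $\bbR$ we use \eqref{eq:realsphere} and the transitivity
of $\Sp(j)$ on the unit sphere. The result is
\begin{equation}\label{eq:groups}
  \vol\bigl(U_n(F_v)\cap L_{n,v}\bigr)=\prod_{j=1}^n\vol(\Sigma_{j,v}),\qquad
  \vol\bigl(\Sp(n)\bigr)=\prod_{j=1}^n\frac{(2\pi)^{2j}}{(2j-1)!}.
\end{equation}

Let $h$ be a form over $F$. A factorisation $h=c^*c$ over an extension field
gives an isomorphism $U(h)\to U_n$, $g\mapsto cgc^{-1}$. Another choice of $c$
changes it by an inner automorphism of $U_n$, which preserves $\omega_n$.
Hence the pull-back $\omega_h$ of $\omega_n$ does not depend on $c$. In
particular it is Galois invariant, so it is a gauge form over $F$. We use it
to measure $U(h)$.

\begin{proposition}\label{prop:orbit}
Let $a\in Y$, and let $Z_a$ be the intersection of $Z$ with the $G(F)$-orbit
of $a$. Then
\[
  \sum_{h\in Z_a/\Gamma}\chi(\Gamma_h)
  =\mu_1\cdots\mu_n\prod_{v\mid\infty}\varepsilon_v(U(a)).
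\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:global} we may assume that $a$ is diagonal. Its entries are
reduced norms from $D_v^\times$ at all finite places, and from
$\Lambda_v^\times$ at almost all of them. So $a=c^*c$ for a diagonal finite
adelic matrix $c$, and $c\in G(\bbA_f)$ because $\pf(a)=1$. Put $H=U(a)$ and
\[
  C=H(\bbA_f)\cap c^{-1}Kc=c^{-1}\bigl(U_n(\bbA_f)\cap K\bigr)c .
\]

Consider the $H(F)$-set $\Omega=\{\gamma\Gamma\in G(F)/\Gamma\mid
a[\gamma]\in Z\}$. The map $\gamma\mapsto h=a[\gamma]$ identifies
$H(F)\backslash\Omega$ with $Z_a/\Gamma$, and the stabiliser of $\gamma\Gamma$
in $H(F)$ is $\gamma\Gamma_h\gamma^{-1}$. By Lemma~\ref{lem:Z}, the form
$a[\gamma]=(c\gamma)^*(c\gamma)$ lies in $Z$ if and only if it equals $g^*g$
for some $g\in K$. This means that $c\gamma\in U_n(\bbA_f)K$, or equivalently
that $\gamma\in H(\bbA_f)c^{-1}K$.

The group $G$ is simply connected and absolutely almost simple, and
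$G(F\otimes\bbR)$ is not compact, by our hypothesis on $n$. So $G(F)$ is dense
in $G(\bbA_f)$ by strong approximation \cite[Thm.~7.12]{PlatonovRapinchuk},
and $G(F)/\Gamma\to G(\bbA_f)/K$ is bijective. We obtain isomorphisms of
$H(F)$-sets
\[
  \Omega\;\cong\;H(\bbA_f)c^{-1}K/K\;\cong\;H(\bbA_f)/C .
\]
They match orbits and stabilisers. Hence the groups $H(F)\cap xCx^{-1}$ are
torsion-free, and the sum to be computed is the left hand side of
\eqref{eq:mass}.

It remains to insert the volumes for $\omega=\omega_a$. Conjugation by $c$
carries $\omega_a$ to $\omega_n$ at each finite place, so $\vol(C)$ is the
product over all finite $v$ of the first volume in \eqref{eq:groups}. At a
real place $v$, choose a factorisation of $a$ over $\bbC$ and an isomorphism
$D_v\otimes_\bbR\bbC\cong\bbH\otimes_\bbR\bbC$. Together they identify the
complexifications of $H(F_v)$ and $\Sp(n)$, and they match the gauge forms up
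to sign. All compact real forms are conjugate, so $\vol(H_v^c)$ is the second
volume in \eqref{eq:groups}. Since $\dim H=\sum_j(4j-1)$, the right hand side
of \eqref{eq:mass} is $\mu_1\cdots\mu_n\prod_v\varepsilon_v(H)$.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{lem:Z}, the set $Z$ is the disjoint union of the sets $Z_a$ for
$a\in Y/G(F)$. Let $s=d-r$ be the number of real places where $D$ splits.
Lemma~\ref{lem:global} and \eqref{eq:eps} give
\[
  \sum_{a\in Y/G(F)}\ \prod_{v\mid\infty}\varepsilon_v(U(a))
  =\bigl((-1)^{n(n+1)/2}2^n\bigr)^{s}
   \Bigl(\sum_{q\text{ even}}\binom nq\Bigr)^{r}
  =(-1)^{sn(n+1)/2}\,2^{nd-r}.
\]
Combining this with \eqref{eq:L} and Proposition~\ref{prop:orbit}, we find
\[
  \calL(\theta,\Gamma,W)=(-1)^{sn(n+1)/2}\,2^{nd-r}\,\Tr(\theta|W)\,
  \mu_1\cdots\mu_n .
\]
As the $\mu_j$ are positive, this vanishes exactly when $\Tr(\theta|W)$ does.
Finally, Corollary~\ref{cor:mu} yields
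\[
  \mu_1\cdots\mu_n=(-1)^{dn(n+1)/2}\,2^{-nd}\,|\Delta|^{n(n+1)/2}
  \N(\LA)^{n(2n+1)}\prod_{j=1}^nM(j,\LA,D).
\]
Since $(-1)^{s+d}|\Delta|=(-1)^r|\Delta|=\Delta$, the main theorem follows.
\qed

\end{document}
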